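\documentclass[preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\lng}{\mathrm{long}}
\newcommand{\hier}{\mathrm{hier}}

\begin{document}
\title{A Short Proof of the Phase Transition in the One-Dimensional Long-Range Ising Spin Glass on the Nishimori Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Okuyama and Ohzeki recently showed that the one-dimensional Gaussian Ising spin glass with interactions of mean and variance proportional to $r^{-\alpha}$ has a phase transition on the Nishimori line when $1<\alpha<3/2$.
We give an elementary and self-contained proof, which covers the whole range $1<\alpha<2$.
We construct a trial spin configuration by joining dyadic blocks in pairs, each time with the relative sign that has the lower energy.
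Chebyshev's inequality shows that this configuration is almost fully magnetized at low temperature, and one gauge transformation carries the conclusion over to the Gibbs measure.
No free energy, interpolation or concentration of measure is involved.
The resulting lower bound on the order parameter implies the earlier one, and a short comparison with percolation enlarges the high-temperature region in which order is excluded.
\end{abstract}
\maketitle

\section{Introduction}

Ferromagnetic order is hard to establish when the interactions take both signs, because the correlation inequalities of ferromagnets are lost.
On the Nishimori line~\cite{Nishimori}, gauge symmetry restores some of them after the average over disorder~\cite{MNC,Kitatani}.
For short-range models, order on this line has been proved by a Peierls argument~\cite{HM} and, for continuous spins, by averaging over paths~\cite{GS}.
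This paper concerns a chain with long-range interactions.

For the ferromagnetic chain with couplings $r^{-\alpha}$, the transition is due to Dyson~\cite{Dyson} when $1<\alpha<2$ and to Fr\"ohlich and Spencer~\cite{FS} when $\alpha=2$.
Dyson passed to a weaker, hierarchical model and showed that its order parameter loses only a summable amount from one level to the next.
Okuyama and Ohzeki~\cite{OO} carried this program out for the Gaussian spin glass on the Nishimori line.
They bound the loss by a difference of free energies through a Gibbs--Bogoliubov inequality, estimate that difference by interpolating a restricted partition function, and control the remainder by Gaussian concentration.
The last step confines their result to $1<\alpha<3/2$, and they left $3/2\le\alpha\le2$ open.

The Nishimori line also has a statistical meaning.
Up to a gauge transformation, the Gibbs measure is the posterior distribution of a hidden configuration given noisy observations of the products $\sigma_i\sigma_j$~\cite{Iba}.
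Hence any successful estimator certifies long-range order.
This principle was used by Abbe, Massouli\'e, Montanari, Sly and Srivastava~\cite{AMMSS} and by Garban and Spencer~\cite{GS}.
The idea of building an estimator by aligning larger and larger blocks comes from the multiscale algorithm of Ref.~\cite{AMMSS} for the square lattice, which El Alaoui~\cite{ElAlaoui} developed further.

Here we combine this idea with Dyson's summable loss.
Our contribution is the observation that, for long-range interactions, the most naive alignment rule already works, and that its expected absolute magnetization obeys a closed recurrence inequality.
There is no need to classify blocks as good or bad.
We obtain the three theorems of Ref.~\cite{OO}, each in a form at least as strong:
\begin{enumerate}
\item The hierarchical model is ordered at low temperature for all $1<\alpha<2$ (Theorem~\ref{theorem1}).
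\item The chain is at least as ordered as the hierarchical model (Theorem~\ref{theorem2}).
\item The chain is not ordered at high temperature (Theorem~\ref{theorem3}).
\end{enumerate}
The first step holds the difficulty, and it is there that our argument is new.
The second is the comparison of Refs.~\cite{Dyson,OO}.
The third rests on the information-percolation inequality of Abbe and Boix-Adser\`a~\cite{AB} and of Polyanskiy and Wu~\cite{PW}, for which we include a short proof.
No result from the literature is assumed.

Section~\ref{sec:model} fixes the notation and states the theorems.
Sections~\ref{sec:proof1}, \ref{sec:proof2} and~\ref{sec:proof3} prove them in turn, and Section~\ref{sec:discussions} comments on the scope of the method.

\section{Model and results}\label{sec:model}

Let $\alpha>1$, and let $\beta>0$ be the inverse temperature.
On a finite interval of $\mathbb{Z}$ with free boundary conditions, the chain has spins $\sigma_i=\pm1$ and Hamiltonian
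\begin{equation}
H_{\lng}=-\sum_{i<j}J_{ij}\sigma_i\sigma_j,\qquad
J_{ij}\sim\mathcal{N}\left(\frac{4\beta}{|i-j|^{\alpha}},\frac{4}{|i-j|^{\alpha}}\right).
\end{equation}
The hierarchical model has sites $1,\dots,2^N$.
For $0\le p\le N$, its blocks of level $p$ are the intervals $\{(r-1)2^p+1,\dots,r2^p\}$ with $1\le r\le 2^{N-p}$.
Its Hamiltonian is
\begin{equation}
H_N=-\sum_{p=1}^{N}\ \sum_{B\text{ of level }p}\ \sum_{i,j\in B}J^{(p)}_{ij}\sigma_i\sigma_j,\qquad
J^{(p)}_{ij}\sim\mathcal{N}\left(\beta2^{-\alpha p},2^{-\alpha p}\right).
\end{equation}
All couplings are independent.
These are the models of Ref.~\cite{OO}, with the same normalization.

Both fit into one framework.
Take a finite set $V$ of sites and finitely many bonds $e$, each joining two distinct sites; parallel bonds are allowed.
Write $\sigma_e$ for the product of the spins at the ends of $e$, and give $\sigma$ the Gibbs weight
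\begin{equation}\label{general}
\exp\Big(\sum_eK_e\sigma_e\Big),\qquad K_e\sim\mathcal{N}(x_e,x_e)\ \text{ independent},\quad x_e>0.
\end{equation}
Parallel bonds can be merged by adding their parameters $x_e$.
After merging, and after dropping the constant terms $i=j$, our two models have
\begin{equation}\label{x}
x^{\lng}_{ij}=\frac{4\beta^2}{|i-j|^{\alpha}},\qquad
x^{\hier}_{ij}=2\beta^2\sum_{q=p(i,j)}^{N}2^{-\alpha q},
\end{equation}
where $p(i,j)$ is the level of the smallest block containing $i$ and $j$.
We denote the thermal average by $\langle\cdots\rangle$ and the disorder average by $\E$, and we put $C_{ij}=\langle\sigma_i\sigma_j\rangle$.

The Griffiths inequality on the Nishimori line~\cite{MNC,Kitatani}, reproved in Section~\ref{sec:proof2}, states that
\begin{equation}\label{Griffiths}
\E[C_{ij}]\ \text{ does not decrease when sites or bonds are added or the $x_e$ are increased.}
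\end{equation}
In each model, therefore, $\E[C_{ij}]$ increases to an infinite-volume limit $G_{ij}$.
The long-range order parameter is
\begin{equation}\label{order}
m^2=\lim_{p\to\infty}f(p),\qquad f(p)=4^{-p}\sum_{i,j=1}^{2^p}G_{ij}\in[0,1].
\end{equation}
The limit exists because $f(p)\le f(p-1)$.
To see this, apply $(u+v)^2\le2u^2+2v^2$ to the spin sums over the two halves of $\{1,\dots,2^p\}$, which are equivalent in the infinite-volume limit.
The labels ``long'' and ``hier'' distinguish the two models.

We begin with the hierarchical model.
\begin{theorem}\label{theorem1}
For $1<\alpha<2$ and every $\beta>0$,
\begin{equation}\label{main}
m^2_{\hier}\ge1-\frac{9}{(2-\alpha)\beta}\exp\left(\frac{4}{(2-\alpha)\sqrt\beta}\right).
\end{equation}
Hence $m^2_{\hier}>0$ for large $\beta$, and $m^2_{\hier}\to1$ as $\beta\to\infty$.
\end{theorem}
For $1<\alpha<3/2$, this implies the explicit bound in Theorem~1 of Ref.~\cite{OO}; the arithmetic is given in Section~\ref{sec:compare}.
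The order then passes to the chain.
\begin{theorem}\label{theorem2}
For all $\alpha>1$ and $\beta>0$,
\begin{equation}
m^2_{\lng}\ge m^2_{\hier}\qquad\text{and}\qquad\liminf_{|i-j|\to\infty}G^{\lng}_{ij}\ge m^2_{\hier}.
\end{equation}
\end{theorem}
The last theorem concerns high temperature.
The corresponding condition in Ref.~\cite{OO} has $32$ in place of $8$.
\begin{theorem}\label{theorem3}
If $X\equiv8\beta^2\sum_{r\ge1}r^{-\alpha}<1$, then $\sum_jG^{\lng}_{ij}\le1/(1-X)$ for every $i$, and $m^2_{\lng}=0$.
\end{theorem}
By Eq.~\eqref{Griffiths}, $m^2_{\lng}$ is nondecreasing in $\beta$, so the three theorems combine as follows.
\begin{corollary}
For every $1<\alpha<2$ there is $\beta_c\in(0,\infty)$ such that $m^2_{\lng}=0$ for $\beta<\beta_c$ and $m^2_{\lng}>0$ for $\beta>\beta_c$.
\end{corollary}

\section{Proof of Theorem \ref{theorem1}}\label{sec:proof1}

\subsection{Sketch of proof}

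Suppose that trial configurations have been chosen on the two halves of a block of level $p$, with absolute magnetizations $a$ and $b$ per site.
We join them with the relative sign favored by the bonds between the halves.
The total of these bonds is a single Gaussian variable, whose signal-to-noise ratio is at least $\lambda_pab$, where
\begin{equation}\label{lambda}
\lambda_p=\beta\,2^{((2-\alpha)p-1)/2}.
\end{equation}
The right sign gives the absolute magnetization $(a+b)/2$, and the wrong sign gives $\min(a,b)$ less.
A wrong sign is likely only when $ab$ is small, and then it costs little.
The expected loss is thus $O(\lambda_p^{-1/2})$ whatever $a$ and $b$ are, and this is summable over $p$ when $\alpha<2$.

\subsection{Proof}

The gauge transformation by $\sigma\in\{\pm1\}^V$ sends $K=(K_e)$ to $K^\sigma=(K_e\sigma_e)$.
We call a bounded measurable function $F(K)$ \emph{$(i,j)$-covariant} if $F(K^\sigma)=\sigma_i\sigma_jF(K)$ for all $K$ and $\sigma$.
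Our first lemma is the standard optimality of the posterior mean~\cite{Nishimori,Iba,AMMSS,GS}.
\begin{lemma}\label{lemma5}
In any system of the form~\eqref{general}, $C_{ij}$ is $(i,j)$-covariant and $\E[C_{ij}^2]=\E[C_{ij}]$.
Moreover, every $(i,j)$-covariant $F$ satisfies
\begin{equation}\label{variational}
\E[C_{ij}]\ge2\E[F]-\E[F^2].
\end{equation}
\end{lemma}

We now define the trial configuration $\tau^B$ on each block $B$ of the hierarchical model.
If $B=\{i\}$, let $\tau^B_i=1$.
If $B$ has left half $B'$ and right half $B''$, let
\begin{equation}\label{rule}
T=\sum_{i\in B',\,j\in B''}K_{ij}\,\tau^{B'}_i\tau^{B''}_j,\qquad
\tau^B=\begin{cases}\tau^{B'}&\text{on }B',\\ (\sgn T)\,\tau^{B''}&\text{on }B'',\end{cases}
\end{equation}
with $\sgn0=0$.
Then $\tau^B$ depends only on the couplings inside $B$.
By induction, $T\neq0$ and $\tau^B_i=\pm1$ almost surely.
Put
\begin{equation}
\mu_B=\frac1{|B|}\sum_{i\in B}\tau^B_i,\qquad d_p=1-\E[|\mu_B|],
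\end{equation}
where $p$ is the level of $B$.
All blocks of one level give the same $d_p$, and $d_0=0$.
\begin{lemma}\label{lemma6}
For $i,j\in B$, the product $\tau^B_i\tau^B_j$ is $(i,j)$-covariant.
For $1\le p\le N$,
\begin{equation}\label{recurrence}
d_p\le\left(1+\frac1{2\sqrt{\lambda_p}}\right)d_{p-1}+\frac1{2\lambda_p}.
\end{equation}
\end{lemma}

The two lemmas are proved in the next two subsections.

\begin{proof}[Proof of Theorem~\ref{theorem1}]
Let $B=\{1,\dots,2^p\}$ with $p\le N$.
Apply Eq.~\eqref{variational} to $F=\tau^B_i\tau^B_j$, average over $i,j\in B$, and use $\mu_B^2\ge2|\mu_B|-1$.
This gives
\begin{equation}\label{transfer}
4^{-p}\sum_{i,j\in B}\E[C_{ij}]\ge2\E[\mu_B^2]-1\ge1-4d_p.
\end{equation}
Iterating Eq.~\eqref{recurrence} from $d_0=0$ yields
\begin{equation}
4d_p\le2\Big(\sum_{q\ge1}\lambda_q^{-1}\Big)\exp\Big(\frac12\sum_{q\ge1}\lambda_q^{-1/2}\Big).
\end{equation}
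Since $\sum_{q\ge1}2^{-cq}\le1/(c\log2)$ for $c>0$, we have
\begin{equation}
\sum_{q\ge1}\lambda_q^{-1}\le\frac{2^{3/2}}{(2-\alpha)\beta\log2}<\frac{9}{2(2-\alpha)\beta},\qquad
\sum_{q\ge1}\lambda_q^{-1/2}\le\frac{2^{9/4}}{(2-\alpha)\sqrt\beta\log2}<\frac{8}{(2-\alpha)\sqrt\beta}.
\end{equation}
Letting $N\to\infty$ and then $p\to\infty$ in Eq.~\eqref{transfer} proves Eq.~\eqref{main}.
\end{proof}

\subsection{Proof of Lemma \ref{lemma5}}

The density of $K_e$ is proportional to $e^{K_e}e^{-K_e^2/2x_e}$.
Hence the law of $K$ is $W(K)\,\nu(dK)$, where $W(K)=\exp(\sum_eK_e)$ and $\nu$ is invariant under all sign changes.
The Gibbs weight of $\sigma$ is $W(K^\sigma)$, so
\begin{equation}
Z(K)=\sum_\sigma W(K^\sigma),\qquad Z(K)\,C_{ij}(K)=\sum_\sigma\sigma_i\sigma_jW(K^\sigma).
\end{equation}
Relabeling the summation variable shows that $Z$ is gauge invariant and that $C_{ij}$ is $(i,j)$-covariant.
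If $F$ is $(i,j)$-covariant as well, then $FC_{ij}$ is gauge invariant.
In each of $\E[F]$ and $\E[FC_{ij}]$, substitute $K\to K^\sigma$ and average over $\sigma$.
The two results coincide:
\begin{equation}
\E[F]=2^{-|V|}\int Z\,C_{ij}F\,d\nu=\E[FC_{ij}].
\end{equation}
The choice $F=C_{ij}$ gives $\E[C_{ij}^2]=\E[C_{ij}]$.
Equation~\eqref{variational} is then the inequality $\E[(C_{ij}-F)^2]\ge0$.
\qed

\subsection{Proof of Lemma \ref{lemma6}}

We claim that $\tau^B_i(K^\sigma)=\sigma_{\min B}\,\sigma_i\,\tau^B_i(K)$, which gives the covariance of the products.
The claim is trivial for a single site.
If it holds for $B'$ and $B''$, then the gauge transformation multiplies $T$ by $\sigma_{\min B'}\sigma_{\min B''}$, and the claim for $B$ follows from Eq.~\eqref{rule}.

Next let $B$ have level $p\ge1$, and put $n=2^{p-1}$.
The $n^2$ bonds between $B'$ and $B''$ share a parameter $x\ge2\beta^22^{-\alpha p}$, so $n\sqrt x\ge\lambda_p$.
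Condition on the couplings inside $B'$ and inside $B''$, and write $a=|\mu_{B'}|$ and $b=|\mu_{B''}|$.
The bonds between the halves are independent of this conditioning, so
\begin{equation}
T\sim\mathcal{N}\left(n^2x\,\mu_{B'}\mu_{B''},\ n^2x\right),\qquad
\mu_B=\tfrac12\left(\mu_{B'}+(\sgn T)\,\mu_{B''}\right).
\end{equation}
Thus $|\mu_B|=(a+b)/2$ unless $T\mu_{B'}\mu_{B''}<0$, in which case $|\mu_B|=(a+b)/2-\min(a,b)$.
The latter event has conditional probability at most $\Phi(-\lambda_pab)$, where $\Phi$ is the standard normal distribution function.
Taking expectations, we find
\begin{equation}\label{loss}
d_p\le d_{p-1}+\E\left[\min(a,b)\,\Phi(-\lambda_pab)\right].
\end{equation}

By symmetry and Chebyshev's inequality, $\Phi(-z)\le\frac12\min(1,z^{-2})$ for $z>0$.
This is at most $\frac12z^{-1/2}$ and at most $\frac12z^{-1}$, so
\begin{equation}\label{two}
\sqrt{ab}\,\Phi(-\lambda_pab)\le\frac1{2\sqrt{\lambda_p}},\qquad
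ab\,\Phi(-\lambda_pab)\le\frac1{2\lambda_p}.
\end{equation}
Since $\min(a,b)\le\sqrt{ab}$, the first bound already gives $d_p\le d_{p-1}+1/(2\sqrt{\lambda_p})$, which suffices for the phase transition.
For the sharper Eq.~\eqref{recurrence}, insert
\begin{equation}
\min(a,b)=ab+(1-\max(a,b))\min(a,b)\le ab+(1-a)\sqrt{ab}
\end{equation}
into Eq.~\eqref{loss}, and use Eq.~\eqref{two} together with $\E[1-a]=d_{p-1}$.
\qed

\subsection{Comparison with the earlier bound}\label{sec:compare}

This subsection only checks that no quantitative information has been lost.
For $1<\alpha<3/2$ and $\beta\ge2^{(\alpha-2)/2}$, Theorem~1 of Ref.~\cite{OO} asserts that
\begin{equation}
m^2_{\hier}\ge L\equiv\tfrac12+\tfrac12\E[\langle\sigma_1\sigma_2\rangle_{N=1}]-A_1-A_2-A_3-A_4,
\end{equation}
where $R=2/(2^\alpha-2)$ and
\begin{align}
A_1&=\frac{2^{2\alpha-1}(1+\log\beta)}{\beta^2(4-2^\alpha)},&
A_3&=\frac{2^{2\alpha-3/2}\,[2^{5/2}(3-\alpha)-2^\alpha(4-\alpha)]\,R^{1/2}\log2}{\beta(2^{3/2}-2^\alpha)^2},\nonumber\\
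A_2&=\frac{4^{\alpha-1}[8(3-\alpha)-2^\alpha(4-\alpha)]\log2}{\beta^2(4-2^\alpha)^2},&
A_4&=\frac{4^\alpha R^{1/2}\log(\beta+\beta\sqrt{2\pi e})}{\beta(4-2^{\alpha+1/2})}.
\end{align}
Here $\beta>2^{-1/2}$, and both square brackets exceed $2^{3/2}(2-\alpha)$.
Hence $A_1,A_2,A_3>0$.
With $y=2^\alpha\in(2,2^{3/2})$, the denominator in
\begin{equation}
\frac{4^\alpha R^{1/2}}{4-2^{\alpha+1/2}}=\frac{y^2}{\sqrt{y-2}\,(2^{3/2}-y)}
\end{equation}
is at most $2[(2^{3/2}-2)/3]^{3/2}<0.3$, so the ratio exceeds $13$.
As $1+\sqrt{2\pi e}>5$, it follows that $L<1-13\log(5\beta)/\beta$.

The concave function $13\log(5\beta)-\beta$ is positive at $\beta=2^{-1/2}$ and at $\beta=64$.
For $\beta\le64$, therefore, $L<0\le m^2_{\hier}$.
For $\beta\ge64$ we have $L<1-74/\beta$, while Eq.~\eqref{main} gives $m^2_{\hier}\ge1-18e/\beta>1-49/\beta$.
The earlier bound follows in both cases.

\section{Proof of Theorem \ref{theorem2}}\label{sec:proof2}

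We first derive Eq.~\eqref{Griffiths}.
Adding isolated sites changes nothing, and increasing $x_e$ amounts to adding a parallel bond.
So it is enough to add bonds.
The old correlation $C'_{ij}$, regarded as a function of all the couplings of the enlarged system, is $(i,j)$-covariant.
Lemma~\ref{lemma5}, applied to each of the two systems, gives
\begin{equation}
\E[C_{ij}]\ge2\E[C'_{ij}]-\E[(C'_{ij})^2]=\E[C'_{ij}].
\end{equation}

Now let $i\ne j$ and $p=p(i,j)$.
Since $|i-j|<2^p$ and $\alpha>1$, Eq.~\eqref{x} yields
\begin{equation}
x^{\hier}_{ij}\le\frac{2\beta^22^{-\alpha p}}{1-2^{-\alpha}}\le4\beta^22^{-\alpha p}\le x^{\lng}_{ij}.
\end{equation}
By Eq.~\eqref{Griffiths}, $G^{\lng}_{ij}\ge G^{\hier}_{ij}$ for all $i,j\ge1$, and so $m^2_{\lng}\ge m^2_{\hier}$.

By symmetry, $G^{\hier}_{ij}$ equals a number $g_p$ that depends only on $p=p(i,j)$.
Equation~\eqref{order} gives $g_p=2f_{\hier}(p)-f_{\hier}(p-1)$, which tends to $m^2_{\hier}$.
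The second assertion follows because $p(i,j)>\log_2|i-j|$ and $G^{\lng}$ is translation invariant.
\qed

\section{Proof of Theorem \ref{theorem3}}\label{sec:proof3}

Work in a finite interval and fix $i\ne j$.
Condition on all the absolute values $|K_e|$.
The signs $s_e=\sgn K_e$ are then independent, with means $t_e=\tanh|K_e|$, and $0<t_e<1$ almost surely.
Expand $C_{ij}$ as a multilinear polynomial in these signs,
\begin{equation}
C_{ij}=Q(s)=\sum_\gamma c_\gamma\prod_{e\in\gamma}s_e,
\end{equation}
where $\gamma$ runs over sets of bonds.
The expansion is unique.
Covariance under the gauge transformation at each single site therefore forces $c_\gamma=0$ unless $i$ and $j$ are exactly the sites of odd degree in $\gamma$.
Every such $\gamma$ contains a path from $i$ to $j$.

Declare the bonds open independently with probabilities $t_e^2$.
Let $\xi_e=1/t_e$ if $e$ is open and $\xi_e=0$ otherwise.
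Like $s_e$, the variable $\xi_e$ has mean $t_e$ and second moment $1$.
The polynomial $(1-Q)^2$ has degree at most two in each variable, so its conditional expectation is the same at $s$ and at $\xi$.
Moreover, $Q(\xi)=0$ unless an open path joins $i$ to $j$, an event we denote by $i\leftrightarrow j$.
Averaging over the $|K_e|$ and using Lemma~\ref{lemma5}, we obtain
\begin{equation}
1-\E[C_{ij}]=\E[(1-Q(s))^2]=\E[(1-Q(\xi))^2]\ge1-\Pr(i\leftrightarrow j).
\end{equation}
Thus $\E[C_{ij}]\le\Pr(i\leftrightarrow j)$, which is the inequality of Refs.~\cite{AB,PW}.

After the average, the bonds are open independently with probabilities
\begin{equation}
\E[t_e^2]\le\E[|K_e|\,t_e]=\E[K_e]=x_e.
\end{equation}
Since $\sum_{l\ne k}x^{\lng}_{kl}\le X$ for every site $k$, a union bound over self-avoiding paths gives
\begin{equation}
\sum_j\E[C_{ij}]\le\sum_{n\ge0}X^n=\frac1{1-X},
\end{equation}
where the term $n=0$ accounts for $j=i$.
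The bound is uniform in the volume, so it holds for $G^{\lng}$.
Consequently $f_{\lng}(p)\le2^{-p}/(1-X)\to0$.
\qed

\section{Discussions}\label{sec:discussions}

The exponent $3/2$ has disappeared from the problem.
In Ref.~\cite{OO} it comes from weighing the energy gain $2^{(2-\alpha)p}$ against free-energy fluctuations of order $2^{p/2}$, produced by all the bonds inside a block.
In Eq.~\eqref{rule} those bonds are held fixed.
The gain competes only with the noise of the bonds between the two halves, which has order $2^{(2-\alpha)p/2}$.
At $\alpha=2$ the ratio $\lambda_p$ no longer grows, and we do not settle that case.

Reference~\cite{OO} also raises the question of binary disorder, and the present argument applies to it with small changes.
In the chain, let $K_{ij}=\pm(x^{\lng}_{ij})^{1/2}$ with probabilities proportional to $e^{K_{ij}}$.
Lemma~\ref{lemma5}, monotonicity in the volume and Theorem~\ref{theorem3} keep their proofs, since the law of $K$ still has the form $W\,d\nu$ and $t_e^2\le x_e$.
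Apply the rule~\eqref{rule} directly to the chain, with $K_{ij}$ replaced by $K_{ij}/\E[K_{ij}]$, and use the sign of one fixed term of $T$ whenever $T=0$.
The new variables have mean $1$ and variance $1/\sinh^2|K_{ij}|\le1/x^{\lng}_{ij}$.
Chebyshev's inequality then bounds the probability of a wrong sign by $\min(1,(\lambda_pab)^{-2})$, so $d_p\le d_{p-1}+\lambda_p^{-1/2}$.
Equation~\eqref{transfer} again gives order at low temperature for $1<\alpha<2$.

The method depends on Lemma~\ref{lemma5}, and hence on the Nishimori condition.
It gives no information on critical exponents or on the chain with couplings of mean zero.

\section*{Data availability statement}
This work is purely theoretical and involves no data.

\end{document}
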